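\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,geometry,parskip}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}

\title{Reliable Experiments in Data-Driven Persuasion:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of \citet{rosenthal2025a}. A sender who does not know the prior observes the past frequencies of two actions and the output distribution of a Blackwell experiment. Her maxmin persuasion problem has a saddle point for all consistent data if and only if the experiment is ordered. We derive both directions from one inequality, using a minimization for sufficiency and an induction over the states for necessity. The argument also shows that the adversarial prior can be found by minimizing the receiver's expected gain from the sender's preferred action. The absence of saddle points without an experiment and the sequential version of the theorem follow as corollaries. We include a brief proof of the two-state result.
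\end{abstract}

\section{Introduction}

A prosecutor appears before a judge who gains $-1$, $0$, or $1$ from a conviction, according to whether the defendant is innocent, borderline, or guilty. The judge knows how common each type is. The prosecutor has learned only that $60\%$ of past trials ended in conviction. Can she be sure of doing as well as her predecessors?

Suppose she guesses that the three shares are $(60,20,20)$ percent. She should then recommend conviction for all guilty and borderline defendants and for a third of the innocent, which yields exactly $60\%$. But the shares $(63,14,23)$ and $(57,26,17)$ could have produced the same record. Under the first, she recommends conviction only $58\%$ of the time. Under the second, her recommendation covers more innocent defendants than guilty ones, and the judge ignores it. A single direction of uncertainty has moved the frequency of her recommendation one way and its credibility the other.

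\citet{rosenthal2025a} shows that no signal escapes this difficulty, and his main theorem identifies the additional information that removes it. He calls an experiment \emph{reliable} if observing its output distribution always leaves the sender with a saddle point. He calls it \emph{ordered} if, along each direction it leaves unidentified, the frequency and credibility of all cutoff recommendations move together. His Theorem 4 states that the two properties are equivalent. In our example, it would be enough to learn the share of innocent defendants.

The original proof first classifies the optimal signals for a known prior and computes the value function. Sufficiency is then a case analysis of how the optimal cutoff moves with the prior. Necessity takes three further lemmas, which locate a conflict of signs, construct a prior, and check that one of two perturbations fits the data. It ends with a case analysis over the position of the conflict, its sign, and the surviving perturbation.

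We shorten this route in three ways. First, we orient each unidentified direction so that it raises the receiver's expected gain, and then argue by induction from the lowest state upward. The induction hypothesis is just what makes the perturbed prior fit the data, so no conflict has to be located and there are no sign cases. Second, a signal has finitely many sets of messages, so the receiver follows one and the same rule along a sequence of vanishing perturbations. The equality case of an elementary inequality identifies that rule. Third, an ordered experiment leaves a least prior, so sufficiency never requires us to compare the optimal signals of two priors.

Section \ref{sec:model} states the model and Section \ref{sec:lit} discusses earlier work. Section \ref{sec:id} describes the identified set. Section \ref{sec:states} treats two states and is not used afterward. Section \ref{sec:actions} contains the main theorem and its corollaries, and Section \ref{sec:concl} concludes. All proofs are in the Appendix, and none relies on a result of \citet{rosenthal2025a}.

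\section{Model}\label{sec:model}

The model is that of \citet{rosenthal2025a}. We treat distributions on a finite set $X$ as vectors, denote their set by $\Delta(X)$, and let $\delta_j$ be the point mass at $j$.

\subsection{Actions, states, and signals}

The sets $A$ of actions and $\Omega$ of states are finite. The receiver has utility $u(a\mid\omega)$ and the sender has an injective utility $v(a)$. No action is \emph{redundant}, meaning that no lottery over the other actions is at least as good for the receiver in every state.

A \emph{signal} $\pi$ specifies a finite set of messages and a distribution $\pi(\cdot\mid\omega)$ on that set for each state. The receiver knows the prior $\mu$, forms the posterior $\mu^s$ after message $s$, and chooses the optimal action that the sender likes best. If $\widehat v(p)$ denotes the sender's resulting utility at belief $p$, her payoff is
\[
V(\pi\mid\mu)\equiv\sum_{s}\sum_{\omega}\widehat v(\mu^s)\,\pi(s\mid\omega)\,\mu(\omega),
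\]
where messages of probability zero are omitted.

\subsection{Rationalizing priors}

The sender observes an action distribution $\alpha\in\Delta(A)$. A prior $\mu$ \emph{rationalizes} $\alpha$ if $\alpha$ is a finite mixture of action distributions, each generated under $\mu$ by some signal and some possibly random choice among best responses. The set of these priors is $\cP(\alpha)$.

An \emph{experiment} is a matrix $E$ whose columns are probability vectors indexed by the states. A sender with access to $E$ also observes $\beta=E\mu$, and her \emph{identified set} is
\[
\cI(\alpha,\beta)\equiv\{\mu\in\cP(\alpha): E\mu=\beta\}.
\]
The data $(\alpha,\beta)$ are \emph{consistent} if this set is nonempty. Let $\cD$ be the null space of $E$. Since the columns of $E$ sum to one, the coordinates of every $d\in\cD$ sum to zero. Having no experiment amounts to taking $E$ to be a single row of ones.

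\subsection{The sender's problem}

The sender maximizes her worst-case payoff over a set $\cI$ of priors. A signal $\pi$ \emph{guarantees} $c$ on $\cI$ if $V(\pi\mid\mu)\ge c$ for all $\mu\in\cI$. A pair $(\pi^*,\mu^*)$ with $\mu^*\in\cI$ is a \emph{saddle point} on $\cI$ if
\begin{equation}\label{eq:saddle}
V(\pi^*\mid\mu)\ge V(\pi\mid\mu^*)\qquad\text{for all $\mu\in\cI$ and all signals $\pi$.}
\end{equation}
Setting $\mu=\mu^*$ and $\pi=\pi^*$ in turn recovers the usual two inequalities. We then call $\mu^*$ \emph{adversarial}.

\begin{defn}
Experiment $E$ is \emph{reliable} if there is a saddle point on $\cI(\alpha,\beta)$ for all consistent data $(\alpha,\beta)$.
\end{defn}

\section{Literature review}\label{sec:lit}

Our contribution is a proof, so we concentrate on the sources of its ingredients.

\paragraph{Data-driven and robust persuasion}
The model, the characterization, and the only earlier proof known to us are in \citet{rosenthal2025a}. We also take from that paper the idea of perturbing, within the null space, a fully supported prior whose best payoff equals the observed frequency. What we add is the induction, the limiting argument that supplies its step, and the description of the adversarial prior. \citet{rosenthal2025b,rosenthal2025c} goes on to use null spaces to compare and design experiments for a maxmin decision maker. \citet{dworczak2022} and \citet{kosterina2022} study persuasion that is robust to outside information and to the receiver's beliefs, respectively.

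\paragraph{Persuasion with two actions}
With a known prior, the two-action case of \citet{kamenica2011} is a fractional knapsack problem that a cutoff solves; see \citet*{renault2017} and the exposition in \citet*{babichenko2022}. Our Lemma \ref{lem:np} is the classical argument of \citet{neyman1933} applied to this problem. It is also an instance of linear programming duality, which \citet{kolotilin2018} applies to persuasion more generally.

\paragraph{Inference from action frequencies}
The reduction to obedient recommendations in Lemma \ref{lem:id} goes back to \citet{myerson1982}; see also \citet{kamenica2011} and \citet{bergemann2016}. \citet*{doval2024} study the resulting set of priors in depth.

\section{Identification}\label{sec:id}

Whatever signals generated the data, only the probability of each action in each state matters.

\begin{lem}\label{lem:id}
Prior $\mu$ rationalizes $\alpha$ if and only if there is a map $y:\Omega\to\Delta(A)$ such that, for all actions $a$ and $b$,
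\[
\sum_\omega y(a\mid\omega)\mu(\omega)=\alpha(a),\qquad
\sum_\omega\big(u(a\mid\omega)-u(b\mid\omega)\big)\,y(a\mid\omega)\mu(\omega)\ge0.
\]
In particular, $\cP(\alpha)$ and $\cI(\alpha,\beta)$ are compact.
\end{lem}

\section{The two-state problem}\label{sec:states}

Let $\Omega=\{l,h\}$ and $A=\{0,\dots,k\}$, and represent a belief by its probability of $h$. Since no action is redundant, the separating hyperplane theorem makes each action $a$ optimal at some belief. Let $\xi(a)$ be the lowest such belief. By Lemma \ref{lem:id} and Bayes' rule, the rationalizing priors are the averages $\sum_a\alpha(a)p^a$ with $a$ optimal at $p^a$. The lowest of them is $\underline\mu\equiv\sum_a\alpha(a)\xi(a)$.

\begin{thm}\label{thm:states}
Suppose there are two states and both $v(a)$ and $u(a\mid h)$ are strictly increasing in $a$. Then $V(\pi\mid\cdot)$ is nondecreasing for every signal $\pi$. Hence $\underline\mu$ and any signal that is optimal at $\underline\mu$ form a saddle point on $\cP(\alpha)$.
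\end{thm}

\citet{kamenica2011} show that an optimal signal for a known prior exists and that its payoff is the concave envelope of $\widehat v$ at that prior. Theorem \ref{thm:states} therefore contains Theorems 1 and 2 of \citet{rosenthal2025a}.

\section{The two-action problem}\label{sec:actions}

Let $A=\{0,1\}$ and $v(a)=a$, and write $\alpha$ for the observed frequency of action $1$. The states are $1,\dots,n$. As in the original theorem, the receiver's gains $\Delta_j\equiv u(1\mid j)-u(0\mid j)$ are distinct, and we label them so that $\Delta_1<\dots<\Delta_n$. Neither action is redundant, so $\Delta_1<0<\Delta_n$. The \emph{low} states $L\equiv\{1,\dots,\ell\}$ are those with $\Delta_j<0$.

\subsection{Cutoff signals}

A \emph{rule} $y\in[0,1]^n$ lists a probability of action $1$ for each state. Its \emph{frequency} and \emph{gain} at a vector $\mu\in\mathbb R^n$ are
\[
F(y,\mu)\equiv\sum_j y_j\mu_j,\qquad G(y,\mu)\equiv\sum_j y_j\Delta_j\mu_j.
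\]
Let $\one\equiv(1,\dots,1)$. Three facts connect rules to the model.
\begin{enumerate}
\item[(F1)] By Lemma \ref{lem:id}, a prior $\mu$ lies in $\cP(\alpha)$ if and only if some rule $y$ has $F(y,\mu)=\alpha$ and $G(y,\mu)\ge0\ge G(\one-y,\mu)$.
\item[(F2)] Let $\pi^y$ be the signal that recommends action $1$ with probability $y_j$ in state $j$ and action $0$ otherwise. If $G(y,\mu)\ge0$, the recommendation of action $1$ is obeyed, so $V(\pi^y\mid\mu)\ge F(y,\mu)$.
\item[(F3)] Any signal $\pi$ and prior $\mu$ \emph{induce} the rule $y_j=\pi(T\mid j)$, where $T$ is the set of messages that lead to action $1$. Each of these messages contributes a nonnegative gain, so $G(y,\mu)\ge0$, and $V(\pi\mid\mu)=F(y,\mu)$. As $\mu$ varies, a fixed signal induces only finitely many rules, because there are finitely many sets $T$.
\end{enumerate}

For $i\in L$ and $z\in[0,1]$, the rule $x^{i,z}\equiv(0,\dots,0,z,1,\dots,1)$, with $z$ in position $i$, is a \emph{cutoff at $i$}. For $d\in\mathbb R^n$ and $i=1,\dots,\ell+1$, define the \emph{tail sums}
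\[
F_i(d)\equiv\sum_{j\ge i}d_j,\qquad G_i(d)\equiv\sum_{j\ge i}\Delta_jd_j.
\]
Cutoffs interpolate between consecutive tail sums:
\begin{equation}\label{eq:interp}
\begin{aligned}
F(x^{i,z},d)&=zF_i(d)+(1-z)F_{i+1}(d),\\
G(x^{i,z},d)&=zG_i(d)+(1-z)G_{i+1}(d).
\end{aligned}
\end{equation}
For $i\in L$ we also define the linear function
\[
W_i(d)\equiv G_i(d)+|\Delta_i|F_i(d)=\sum_{j>i}(\Delta_j-\Delta_i)d_j.
\]
The next inequality is all we need to know about persuasion with a known prior.

\begin{lem}\label{lem:np}
For every $i\in L$, prior $\mu$, and rule $y$,
\[
G(y,\mu)+|\Delta_i|F(y,\mu)\le W_i(\mu).
\]
Every cutoff at $i$ attains equality. If $\mu$ has full support, no other rule does.
\end{lem}

\subsection{Reliable experiments}

\begin{defn}
A vector $d$ is \emph{upward} if $F_i(d)\ge0$ and $G_i(d)\ge0$ for $i=1,\dots,\ell+1$. Experiment $E$ is \emph{ordered} if, for every $d\in\cD$, either $d$ or $-d$ is upward.\footnote{\citet{rosenthal2025a} selects one of $\pm d$ in advance and requires it to be upward. His selection makes the pair $(F_{\ell+1},G_{\ell+1})$ lexicographically positive unless it is zero. The definitions agree. Indeed, let $d$ be upward. If the pair is nonzero, then $d$ is the one selected. If it is zero, then $d$ vanishes on $L$, since otherwise the largest $i\in L$ with $d_i\neq0$ would give $F_i(d)=d_i$ and $G_i(d)=\Delta_id_i$ opposite signs. All tail sums are then zero, and $-d$ is upward too.}
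\end{defn}

\begin{thm}\label{thm:main}
Suppose there are two actions. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $E$ is ordered;
\item[(ii)] $E$ is reliable;
\item[(iii)] for all consistent data $(\alpha,\beta)$, some signal guarantees $\alpha$ on $\cI(\alpha,\beta)$.
\end{enumerate}
When they hold, every prior that minimizes $\sum_j\Delta_j\mu_j$ on $\cI(\alpha,\beta)$ is adversarial.
\end{thm}

The equivalences are Theorem 4 and Corollary 3 of \citet{rosenthal2025a}. We obtain them from two propositions, one for each direction.

\begin{prop}\label{prop:pos}
Let $\cI$ be a set of priors and let $\mu^*\in\cI$. If $\mu-\mu^*$ is upward for every $\mu\in\cI$, then $(\pi^x,\mu^*)$ is a saddle point on $\cI$ for some cutoff $x$.
\end{prop}

The sender uses the best cutoff for $\mu^*$. At every other prior in $\cI$, its recommendation is at least as frequent and is still obeyed. An ordered experiment supplies such a $\mu^*$, because any two priors in the compact identified set are comparable.

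\begin{prop}\label{prop:neg}
Let $x=x^{i,z}$ with $i\in L$ and $0<z<1$. Let $\mu$ be a prior with full support and $G(x,\mu)=0$, and put $\alpha\equiv F(x,\mu)$. Then the data $(\alpha,E\mu)$ are consistent. If some signal guarantees $\alpha$ on $\cI(\alpha,E\mu)$, then for every $d\in\cD$
\[
F_i(d)\ge0\ \text{ and }\ G_i(d)\ge0
\quad\Longrightarrow\quad
F(x,d)\ge0\ \text{ and }\ G(x,d)\ge0.
\]
\end{prop}

The inequalities on the left keep $\mu+\varepsilon d$ in the identified set. A signal that earns $\alpha$ there must induce the rule $x$ when $\varepsilon$ is small, and this gives the inequalities on the right. As $z\to0$ they become $F_{i+1}(d)\ge0$ and $G_{i+1}(d)\ge0$. Proposition \ref{prop:neg} is thus the step of an induction on $i$. The induction starts for free, because $F_1(d)=0$ and we may choose the sign of $d$ so that $G_1(d)\ge0$.

\subsection{Fixed action data}

Proposition \ref{prop:neg} concerns one data set at a time, so it also applies when $\alpha$ is given. We first recover Theorem 3 and Corollary 2 of \citet{rosenthal2025a}, in which the sender has no experiment.

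\begin{cor}\label{cor:none}
Suppose there are two actions and $n\ge3$. If $\alpha\in\{0,1\}$, there is a saddle point on $\cP(\alpha)$ with value $\alpha$. If $0<\alpha<1$, there is no saddle point on $\cP(\alpha)$, and no signal guarantees $\alpha$ there.
\end{cor}

Next, we recover his Theorem 6 and Corollary 4, in which the sender chooses the experiment after seeing $\alpha$.\footnote{His argument uses his Lemma 6, which asserts that a prior as in Proposition \ref{prop:neg} exists for the given $\alpha$ and every pair $(i,z)$. That statement needs a restriction, since $F(x^{1,z},\mu)>z$ for every fully supported $\mu$. Our induction uses only small values of $z$, for which the priors do exist.}

\begin{cor}\label{cor:seq}
Suppose there are two actions and $\Delta_j=0$ for some state $j$. Fix $\alpha\in(0,1)$. Statements (i)--(iii) of Theorem \ref{thm:main} remain equivalent when (ii) and (iii) are required only for data with this value of $\alpha$.
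\end{cor}

\section{Conclusions}\label{sec:concl}

This paper derives the characterization of reliable experiments from one inequality and one induction. The proof also aligns the two-action problem with the two-state problem. Under a reliable experiment, the sender may act as if the true prior were the plausible one that makes her preferred action least attractive to the receiver on average. We do not revisit Rosenthal's classification of partitional experiments, which is an application of the main theorem. Our argument uses the single gain $G$ to describe the receiver's incentives, and so it leaves open the problem with many actions and many states.

\appendix
\section{Appendix}

\subsection{Section \ref{sec:id}}

\begin{proof}[Proof of Lemma \ref{lem:id}]
Given a rationalization, let $y(a\mid\omega)$ be the total probability of action $a$ in state $\omega$. The equality is immediate. The inequality is a nonnegative combination of the best-response inequalities at the messages after which $a$ is taken. Conversely, a map $y$ as in the statement is a signal whose recommendations are best responses and have distribution $\alpha$. Finally, the pairs $(y,\mu)$ that satisfy the conditions form a compact set. Its projection is $\cP(\alpha)$, of which $\cI(\alpha,\beta)$ is a closed subset.
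\end{proof}

\subsection{Proof of Theorem \ref{thm:states}}

Since no action is redundant, $u(a\mid l)$ is strictly decreasing in $a$. The advantage of a higher action over a lower one therefore rises with the belief, and $\widehat v$ is nondecreasing. In particular, $V(\pi\mid0)=\widehat v(0)$ and $V(\pi\mid1)=\widehat v(1)$ are the extreme values of $V(\pi\mid\cdot)$. If $0<\mu<\nu<1$, then $\nu^s\ge\mu^s$ for every message, so
\begin{align*}
V(\pi\mid\nu)-V(\pi\mid\mu)
&\ge(\nu-\mu)\sum_s\widehat v(\mu^s)\big(\pi(s\mid h)-\pi(s\mid l)\big)\\
&=(\nu-\mu)\sum_s\big(\widehat v(\mu^s)-\widehat v(\mu)\big)\big(\pi(s\mid h)-\pi(s\mid l)\big).
\end{align*}
Each term of the last sum is nonnegative, because $\mu^s-\mu$ has the sign of $\pi(s\mid h)-\pi(s\mid l)$. Thus, if $\pi^*$ is optimal at $\underline\mu$, we have $V(\pi^*\mid\mu)\ge V(\pi^*\mid\underline\mu)\ge V(\pi\mid\underline\mu)$ for all $\mu\in\cP(\alpha)$ and all $\pi$.\qed

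\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Lemma \ref{lem:np}]
The left side equals $\sum_jy_j(\Delta_j-\Delta_i)\mu_j$. The factor $\Delta_j-\Delta_i$ is negative for $j<i$, zero for $j=i$, and positive for $j>i$. The sum is therefore maximized by taking $y_j=0$ below $i$ and $y_j=1$ above $i$, and these choices are forced when every $\mu_j$ is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
We first find a cutoff $x$ such that $G(x,\mu^*)\ge0$ and $F(x,\mu^*)\ge V(\pi\mid\mu^*)$ for all $\pi$. If $G(\one,\mu^*)\ge0$, take $x=\one=x^{1,1}$. Otherwise, note that the cutoffs form a continuous path from $\one$ to $x^{\ell,0}$, and $G(x^{\ell,0},\mu^*)\ge0$. So some cutoff $x=x^{i,z}$ has $G(x,\mu^*)=0$, and (F3) and Lemma \ref{lem:np} give
\[
|\Delta_i|\,V(\pi\mid\mu^*)\le W_i(\mu^*)=|\Delta_i|\,F(x,\mu^*).
\]
Now let $\mu\in\cI$. Since $\mu-\mu^*$ is upward, \eqref{eq:interp} gives $G(x,\mu)\ge G(x,\mu^*)\ge0$ and $F(x,\mu)\ge F(x,\mu^*)$. By (F2),
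\[
V(\pi^x\mid\mu)\ge F(x,\mu)\ge F(x,\mu^*)\ge V(\pi\mid\mu^*),
\]
which is \eqref{eq:saddle}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
Lemma \ref{lem:np} gives $W_i(\mu)=|\Delta_i|\alpha$. Take $d\in\cD$ with $F_i(d),G_i(d)\ge0$, so that $W_i(d)\ge0$.

First, we claim that $\nu\equiv\mu+\varepsilon d$ lies in $\cI(\alpha,E\mu)$ for all small $\varepsilon\ge0$. In particular, the data are consistent. Since $\mu$ has full support, $\nu$ is a prior, and $E\nu=E\mu$. Since $0<z<1$, we have $F_{i+1}(\mu)<\alpha<F_i(\mu)$, and these inequalities persist at $\nu$. Hence some cutoff $x'$ at $i$ has $F(x',\nu)=\alpha$. By Lemma \ref{lem:np},
\[
G(x',\nu)=W_i(\nu)-|\Delta_i|\alpha=\varepsilon W_i(d)\ge0.
\]
Also $G(\one-x',\nu)\le0$, because $\one-x'$ vanishes outside $L$. The claim follows from (F1).

Second, suppose $\pi$ guarantees $\alpha$. By (F3), $\pi$ induces one and the same rule $y$ at $\mu+\varepsilon d$ along some sequence $\varepsilon\downarrow0$, and along this sequence
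\begin{equation}\label{eq:limit}
F(y,\mu+\varepsilon d)\ge\alpha,\qquad G(y,\mu+\varepsilon d)\ge0.
\end{equation}
In the limit, $F(y,\mu)\ge\alpha$ and $G(y,\mu)\ge0$. But Lemma \ref{lem:np} says that $G(y,\mu)+|\Delta_i|F(y,\mu)\le|\Delta_i|\alpha$. All three inequalities are therefore equalities. By the same lemma $y$ is a cutoff at $i$, and $F(y,\mu)=F(x,\mu)$ then forces $y=x$. Now \eqref{eq:limit} reads $\varepsilon F(x,d)\ge0$ and $\varepsilon G(x,d)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose (i) holds, and let $(\alpha,\beta)$ be consistent. Let $\mu^*$ minimize $\sum_{i=1}^{\ell+1}(F_i+G_i)$ on the compact set $\cI(\alpha,\beta)$. For any $\mu$ in this set, $\mu-\mu^*$ lies in $\cD$, so its tail sums are all nonnegative or all nonpositive. Their total is nonnegative, so $\mu-\mu^*$ is upward. Proposition \ref{prop:pos} gives (ii).

Suppose (ii) holds, and let $(\pi^*,\mu^*)$ be a saddle point on $\cI(\alpha,\beta)$. By (F1) and (F2), some signal earns at least $\alpha$ at $\mu^*$. By \eqref{eq:saddle}, $\pi^*$ guarantees $\alpha$. This gives (iii).

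Suppose (iii) holds. We show by induction on $i$ that
\begin{equation}\label{eq:mean}
\text{every $d\in\cD$ with $G_1(d)\ge0$ is upward,}
\end{equation}
which gives (i). To start, $F_1(d)=0$ and $G_1(d)\ge0$. Suppose $F_i(d),G_i(d)\ge0$ for some $i\in L$, and let $0<z<1$. The linear function $G(x^{i,z},\cdot)$ is negative near $\delta_i$ and positive near $\delta_n$, so it vanishes at some prior with full support. By (iii) and Proposition \ref{prop:neg}, $F(x^{i,z},d)\ge0$ and $G(x^{i,z},d)\ge0$. Letting $z\to0$ in \eqref{eq:interp} yields $F_{i+1}(d),G_{i+1}(d)\ge0$.

Finally, if $\mu^*$ minimizes $G_1$ on $\cI(\alpha,\beta)$, then \eqref{eq:mean} and Proposition \ref{prop:pos} show that it is adversarial.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor:none} and \ref{cor:seq}}

Both proofs apply Proposition \ref{prop:neg} with a prescribed $\alpha\in(0,1)$. Given $i\in L$, let $p$ be any distribution with support $\{i,\dots,n\}$ and $\sum_j\Delta_jp_j=0$. One exists because $\Delta_i<0<\Delta_n$. Let $q$ be uniform on $\{1,\dots,i\}$, and put
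\begin{equation}\label{eq:test}
\mu\equiv\alpha p+(1-\alpha)q,\qquad z\equiv\alpha p_i/\mu_i,\qquad x\equiv x^{i,z}.
\end{equation}
Then $\mu$ has full support, $0<z<1$, and $x_j\mu_j=\alpha p_j$ for all $j$. Hence $F(x,\mu)=\alpha$ and $G(x,\mu)=0$, as the proposition requires.

\begin{proof}[Proof of Corollary \ref{cor:none}]
If $\alpha=0$, then $\delta_1\in\cP(0)$ and every signal earns $0$ at $\delta_1$. If $\alpha=1$, then $\delta_n\in\cP(1)$ and the uninformative signal earns $1$ throughout $\cP(1)$. In both cases we have a saddle point with value $\alpha$.

For $0<\alpha<1$, let $E$ be a row of ones, use \eqref{eq:test} with $i=1$, and take
\[
d\equiv(\Delta_3-\Delta_2,\ \Delta_1-\Delta_3,\ \Delta_2-\Delta_1,\ 0,\dots,0).
\]
Then $F_1(d)=G_1(d)=0$, so $d\in\cD$, while $F(x,d)=-(1-z)d_1<0$. By Proposition \ref{prop:neg}, no signal guarantees $\alpha$. A saddle point would supply such a signal, as in the proof that (ii) implies (iii).
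\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:seq}]
The proofs that (i) implies (ii) and that (ii) implies (iii) treat each data set separately. The proof that (iii) implies (i) needs, for each $i\in L$, only instances of Proposition \ref{prop:neg} with $z$ arbitrarily small. To obtain them for the given $\alpha$, mix the distribution $p$ in \eqref{eq:test} with the point mass at the state where $\Delta_j=0$. This preserves its support and its zero mean gain, and it makes $p_i$ arbitrarily small. Since $\mu_i\ge(1-\alpha)/i$, it makes $z$ arbitrarily small as well.
\end{proof}

\end{document}
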